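\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\se}{\mathsf e}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\medskip\noindent}

\begin{document}

\title{The sharp range of well-posedness\\ for the Euler--Riesz system near vacuum}
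\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the adiabatic exponents $\gamma>1$ for which the Euler--Riesz system, with interaction force $\pm\nb(-\Delta)^{-\sigma}\rho$ and $0<\sigma<1$, is locally well-posed when the density may vanish or decay at infinity. For a repulsive force, we prove well-posedness in Sobolev spaces of order $s>\frac d2+1$ for every $\gamma$, with or without pressure. For an attractive force, we prove it for $\gamma\le\gamma_*=1+\frac1{1-\sigma}$. This range is optimal, and no loss of derivatives enlarges it. If the force is attractive and either $\gamma>\gamma_*$ or the pressure is absent, then for every nontrivial smooth density on $\R^d$ and a generic smooth velocity there is no Lipschitz solution on any time interval. Finally, throughout the well-posed range, we obtain finite-time singularity formation from smooth data containing vacuum.
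\end{abstract}

\section{Introduction}

\subsection{The system}

We consider the Cauchy problem for the \textit{Euler--Riesz} system
\begin{equation}\label{ER}
\left\{
\begin{aligned}
&\pa_t\rho+\nb\cdot(\rho u)=0,\\
&\pa_tu+u\cdot\nb u+\frac{c_p\gamma}{\gamma-1}\nb\rho^{\gamma-1}=c_K\nb\Lambda^{\alpha-d}\rho
\end{aligned}
\right.
\end{equation}
on $\Omega=\R^d$ or $\T^d$, $d\ge1$. Here $\rho\ge0$ is the density, $u$ is the velocity, $\Lambda=(-\Delta)^{1/2}$, and $d-2<\alpha<d$. The pressure is $c_p\rho^\gamma$, with $c_p\ge0$ and $\gamma>1$. The interaction is attractive if $c_K>0$ and repulsive if $c_K<0$. As in \cite{MUK}, the second equation is imposed in the vacuum region as well. On $\T^d$, negative powers of $\Lambda$ act on the nonzero modes. We write
\[
\sigma=\frac{d-\alpha}2\in(0,1),\qquad \tg=\frac{\gamma-1}2,\qquad
\gamma_*=1+\frac1{1-\sigma}=1+\frac{2}{\alpha-d+2}.
\]
When $\Omega=\R$ we assume $\sigma<\frac34$, since otherwise the force generated by a finite positive mass is not in $L^2$. Thus $|\xi|^{1-2\sigma}\in L^2_{\rm loc}(\R^d)$ whenever $\Omega=\R^d$.

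The pressureless repulsive system is the mean-field limit of Newtonian particles with Riesz interactions and monokinetic data, as long as it has a sufficiently regular solution \cite{Se}. The limiting case $\sigma=1$ is the Euler--Poisson system, and $\sigma=\frac12$ is the Manev case. We refer to \cite{CJu,CJL2} for global solutions near a positive constant density, and to \cite{CCCY} for radial weak solutions.

Throughout, $\nrm{\cdot}$ and $\ip\cdot\cdot$ denote the norm and inner product of $L^2$, $H^\infty=\bigcap_mH^m$, $C^{0,1}=W^{1,\infty}$, and $m(D)$ is the Fourier multiplier with symbol $m$. We fix a smooth radial function $0\le\psi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Implicit constants may depend on $d,\sigma,\gamma,c_p,c_K$ and on Sobolev exponents.

\subsection{Main results}

The local theory for \eqref{ER} was initiated by Choi and Jeong \cite{CJ}. For either sign of $c_K$, their theorem with pressure concerns $\gamma\le\frac53$ and positive densities with $\rho^{\tg}\in H^m$ and $\nb\ln\rho\in L^\infty$. They also treat the isothermal case, which we do not consider, and the pressureless repulsive case.

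Vacuum is allowed in the small-density global results of Danchin and Ducomet \cite{DD}, for $\sigma\ge\frac12$, and of Choi, Jung and Lee \cite{CJL}, which also cover $\sigma<\frac12$ and the pressureless repulsive case. In the presence of pressure, these works take $\rho^{\tg}$ of Sobolev regularity $s>\frac d2+1$. Unless $\frac2{\gamma-1}$ is an integer, they require $s<\frac2{\gamma-1}+2\sigma-\frac12$, which confines $\gamma$ to a range that shrinks as $d$ grows. For $\sigma<\frac12$, the results of \cite{CJL} require in addition at least $\gamma\le2$ in the repulsive case and $\gamma\le2-\frac{2\sigma}d$ in the attractive case. To our knowledge, no obstruction to well-posedness was known when $c_p>0$.

We find the exact range. Let $X^s$ be the set of pairs $(\rho,u)$ with $\rho\ge0$ and
\[
u\in H^s,\qquad \rho^{1/2}\in H^{s-\sigma},\qquad c_p\,\rho^{\tg}\in H^s,
\]
with the metric given by these three norms. For every $\gamma$ and $s$, the admissible densities include Gaussians, $\exp(-\sqrt{1+|x|^2})$, and the bump function $\exp(-1/(1-|x|^2))\mathbf 1_{|x|<1}$. The precise form of our first result is Theorem \ref{thm:lwp}.

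\begin{maintheorem}[Local well-posedness]\label{main1}
The system \eqref{ER} is locally well-posed in $X^s$, for every $s>\frac d2+1$, in each of the following cases.
\begin{enumerate}
\item (repulsive case) $c_K<0$, $c_p\ge0$, and $1<\gamma<\infty$.
\item (attractive case) $c_K>0$, $c_p>0$, and $1<\gamma\le\gamma_*$.
\end{enumerate}
\end{maintheorem}

Note that $\gamma_*>2$, and that $\gamma_*\to\infty$ in the Coulomb limit. The data are not assumed small, and neither positivity of $\rho$ nor a bound on $\nb\ln\rho$ is needed. For $1<\gamma\le\frac53$, the space $X^s$ contains the data of the theorem with pressure in \cite{CJ}; see Remark \ref{rem:compare}. We do not claim that it contains all the data of \cite{DD,CJL}.

Our second result, stated precisely in Theorem \ref{thm:ill}, covers all the remaining parameters.

\begin{maintheorem}[Nonexistence]\label{main2}
Let $c_K>0$, and suppose that $c_p=0$ or $\gamma>\gamma_*$. Let $\rho_0\not\equiv0$ satisfy $(\rho_0,0)\in X^s$ for all $s$. If $\Omega=\T^d$ and $c_p>0$, assume also that $\rho_0$ vanishes somewhere. Then, for all $u_0$ in a residual subset of $H^\infty$, the system \eqref{ER} has no Lipschitz solution with data $(\rho_0,u_0)$ on any time interval.
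\end{maintheorem}

Hence the conditions of Theorem \ref{main1} are necessary and sufficient, and their necessity is not an artifact of the space $X^s$. For $c_p=0$, Theorem \ref{main2} proves the nonlinear ill-posedness predicted in \cite[Section 1.3]{CJ}. On the other hand, Remark 4.3 in the arXiv version of \cite{CJ} suggests that no restriction on $\gamma$ is needed when $\sigma\ge\frac12$. Theorem \ref{main2} with $\rho_0=\exp(-\sqrt{1+|x|^2})$ shows that this cannot hold for attractive forces. For instance, the attractive Manev system is well-posed exactly for $\gamma\le3$.

Since Theorem \ref{main1} admits vacuum, it also leads to singularity formation; see Theorem \ref{thm:blow}.

\begin{maintheorem}[Singularity formation]\label{main3}
Let $\Omega=\R^d$, and consider either case of Theorem \ref{main1}. Every smooth solution with compactly supported data and $\rho_0\not\equiv0$ has a finite life-span, provided that the data are radial in the attractive case.
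\end{maintheorem}

The isentropic blow-up criteria of \cite{CJ} require $c_p>0$ and $\alpha\ge d(\gamma-1)$, together with $\alpha\ge2$ (attractive case) or $\gamma\le1+\frac2d$ (repulsive case). Theorem \ref{main3} has none of these restrictions. Unlike those criteria, however, it relies on vacuum.

\subsection{Ideas of the proof}

\noindent\textbf{Local well-posedness} (Theorem \ref{thm:lwp}). We use two density variables at once: the sound speed $q\sim\rho^{\tg}$ of \cite{MUK}, and $n\sim\rho^{1/2}$, which was used in \cite{CJL} for the pressureless system. The equations become quadratic, and no composition estimate is needed. At frequency $2^j$, the top-order terms cancel in
\[
\nrm{u_j}^2+\nrm{q_j}^2-\operatorname{sgn}(c_K)\nrm{\Lambda^{-\sigma}n_j}^2,
\]
which is a version of the modified energy of \cite{CJ}. For attractive forces this quantity is indefinite. The new point is that, up to transported errors, $q_j$ and $n_j$ are multiples of $qL$ and $nL$ for a single function $L$, which records the accumulated compression at that frequency. Coercivity then follows from the pointwise inequality $2^{-j\sigma}n\le\varepsilon q+C_\varepsilon2^{-j}$. This inequality holds near vacuum exactly when $\gamma\le\gamma_*$.

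\bigskip

\noindent\textbf{Nonexistence} (Theorem \ref{thm:ill}). When $\gamma>\gamma_*$, the Jeans instability becomes arbitrarily fast as the density tends to zero. After rescaling around a particle in a region of low density, any Lipschitz solution is close to an unstable constant state on a large ball. We estimate the relative energy \cite{Da,Se} of the solution with respect to \emph{its own} low-frequency part. Each time the ball is shrunk and the frequency cutoff is raised, the error gains a small factor. Iterating, we find that the unstable component of the data must be much smaller than their high-frequency part, and generic smooth data violate this constraint.

Obtaining nonexistence from a constraint on unstable components follows the approach of M\'etivier \cite{Me} for first-order systems. The use of the maximal growth rate goes back to \cite{GS}, and testing against wave packets is used, for example, in \cite{JO}.

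\bigskip

\noindent\textbf{Singularity formation} (Theorem \ref{thm:blow}). At a vacuum point, $\Lambda^{2-2\sigma}\rho$ is strictly negative. In the repulsive case this gives a strict Riccati inequality for $\nb\cdot u$ (cf.\ \cite{CT}). In the attractive case we adapt the argument of Makino and Perthame \cite{MP} for the Euler--Poisson system.

\subsection{Organization of the paper}

Section \ref{sec:lin} derives the exponent $\gamma_*$ from the linearized system. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:lwp}, \ref{sec:ill} and \ref{sec:blow}, respectively.

\section{Linear analysis}\label{sec:lin}

Linearize \eqref{ER} at the constant state $(\delta,0)$, $\delta>0$. The density perturbation satisfies
\[
\pa_t^2\widehat\rho=\big(c_K\delta|\xi|^{2-2\sigma}-c_p\gamma\delta^{\gamma-1}|\xi|^2\big)\widehat\rho .
\]
If $c_K<0$, no mode grows exponentially. If $c_K>0$ and $c_p=0$, the growth rate is unbounded in $\xi$. If $c_K,c_p>0$, define a frequency $\lambda$ and a rate $\Gamma$ by
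\begin{equation}\label{scales}
\Gamma^2=c_K\delta\lambda^{2-2\sigma}=c_p\gamma\delta^{\gamma-1}\lambda^2 .
\end{equation}
The multiplier above is then $\Gamma^2(k^{2-2\sigma}-k^2)$ with $k=|\xi|/\lambda$. So the maximal growth rate is a fixed multiple of $\Gamma$, and
\begin{equation}\label{powers}
\lambda=c\,\delta^{-\frac{\gamma-2}{2\sigma}},\qquad \Gamma=c'\,\delta^{-\frac{(1-\sigma)(\gamma-\gamma_*)}{2\sigma}}
\end{equation}
with constants $c,c'>0$. Each constant state is therefore linearly well-posed, but the growth rate stays bounded as $\delta\to0$ if and only if $\gamma\le\gamma_*$. A nontrivial smooth density of finite mass on $\R^d$ takes all small positive values, so this uniformity cannot be dispensed with.

\section{Well-posedness for the Euler--Riesz system}\label{sec:lwp}

Put $\kappa=\operatorname{sgn}c_K$ and
\begin{equation}\label{qn}
q=\frac{\sqrt{c_p\gamma}}{\tg}\rho^{\tg},\qquad n=2\sqrt{|c_K|}\,\rho^{1/2},\qquad V=(u,q,n),\qquad \cH^s=H^s\times H^s\times H^{s-\sigma}.
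\end{equation}
Thus $(\rho,u)\in X^s$ means that $V\in\cH^s$.

\begin{theorem}\label{thm:lwp}
Let $s>\frac d2+1$. Assume that either $c_K<0$, or $c_K,c_p>0$ and $\gamma\le\gamma_*$. For every $E>0$ there is $T>0$ such that, for all $(\rho_0,u_0)\in X^s$ with $\nrm{V_0}_{\cH^s}\le E$, the system \eqref{ER} has a solution in $C([0,T];X^s)$ with these data. The solution is unique in $L^\infty(0,T;X^s)$, and it depends continuously on the data in $C([0,T];X^s)$. Higher regularity $X^{s'}$, $s'>s$, is propagated. If the maximal time of existence $T^*$ is finite, then $\nrm u_{C^{0,1}}+\nrm q_{C^{0,1}}+\nrm n_{C^{0,1-\sigma}}$ is unbounded on $[0,T^*)$.
\end{theorem}

We treat \eqref{ER} together with a regularization of Leray type. For $\varepsilon\ge0$, let $J=e^{\varepsilon\Delta}$, $v=Ju$ and $D_t=\pa_t+v\cdot\nb$, and consider
\begin{equation}\label{sym}
\left\{
\begin{aligned}
&D_tq+\tg q\,\nb\cdot v=0,\qquad D_tn+\tfrac12n\,\nb\cdot v=0,\\
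&D_tu+J\big(\tg q\nb q-\tfrac\kappa4\nb\Lambda^{-2\sigma}(n^2)\big)=0 .
\end{aligned}
\right.
\end{equation}
Integrating along the flow of $v$ shows that \eqref{qn} is propagated, with $\pa_t\rho+\nb\cdot(\rho v)=0$. In particular, \eqref{sym} with $\varepsilon=0$ is equivalent to \eqref{ER}. In the attractive case, $\gamma\le\gamma_*$ means that $\tg(1-\sigma)\le\frac12$. Hence
\begin{equation}\label{struct}
0\le n\le Mq^{1-\sigma},
\end{equation}
where $M$ depends only on an upper bound for $\rho$. This is the only place where the condition on $\gamma$ enters.

We use the Littlewood--Paley operators $S_j=\psi(2^{-j}D)$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. We write $f_j=\Delta_jf$ and $\tilde f_j=\sum_{|k-j|\le2}f_k$. The first lemma is a standard consequence of paradifferential calculus \cite[Chapter 2]{BCD}. We include the proof for the exponents that we need.

\begin{lemma}\label{lem:comm}
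Let $T_j=m(2^{-j}D)$, $j\ge4$, where $m$ is smooth and supported in $\{\frac12\le|\xi|\le2\}$. Let $0<\theta\le1$. Then
\begin{align}
\nrm{[T_j,f]g}&\lesssim2^{-j\theta}\nrm f_{C^{0,\theta}}\nrm{\tilde g_j}+\sum_{k\ge j-3}\nrm{f_k}\nrm{S_{k+5}g}_{L^\infty},\label{c1}\\
\nrm{T_j(f^2)-2fT_jf}&\lesssim2^{-j\theta}\nrm f_{C^{0,\theta}}\sum_{k\ge j-3}\nrm{f_k}.\label{c2}
\end{align}
Moreover, if $p>\frac d2$ and $-p<t\le p+\theta$, then
\begin{equation}\label{c3}
\Big(\sum_{j\ge4}2^{2jt}\nrm{[T_j,f]g}^2\Big)^{1/2}\lesssim\nrm f_{H^{p+\theta}}\nrm g_{H^{t-\theta}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f^\flat=S_{j-4}f$. Inspection of the spectra gives
\begin{align*}
[T_j,f]g&=[T_j,f^\flat]\tilde g_j-(f-f^\flat)T_j\tilde g_j+\sum_{k\ge j-3}T_j(f_kS_{k+5}g),\\
T_j(f^2)-2fT_jf&=2[T_j,f^\flat]\tilde f_j-2(f-f^\flat)T_j\tilde f_j+T_j\big((f-f^\flat)^2\big).
\end{align*}
Both $\nrm{f-f^\flat}_{L^\infty}$ and the $L^2$ operator norm of $[T_j,f^\flat]$ are $O(2^{-j\theta}\nrm f_{C^{0,\theta}})$. For the commutator, this follows from the kernel of $T_j$. This proves \eqref{c1} and \eqref{c2}.

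For \eqref{c3}, the first two terms are handled by $H^{p+\theta}\subset C^{0,\theta}$. In the sum, for $k\le j+3$ we use
\[
\nrm{S_{k+5}g}_{L^\infty}\lesssim\nrm{S_{k+5}g}_{H^p}\lesssim2^{k(p+\theta-t)}\nrm g_{H^{t-\theta}}.
\]
For $k\ge j+4$ we may replace $S_{k+5}g$ by $\tilde g_k$, and Bernstein's inequality gives
\[
2^{jt}\nrm{T_j(f_k\tilde g_k)}\lesssim2^{j(t+p)}\nrm{f_k}\nrm{\tilde g_k}\lesssim2^{(j-k)(t+p)}\,2^{k(p+\theta)}\nrm{f_k}\,\nrm g_{H^{t-\theta}} .
\]
Since $t+p>0$, Young's inequality for sequences completes the proof.
\end{proof}

Now let $V\in L^\infty(0,T;\cH^s)$ be a solution of \eqref{sym} satisfying \eqref{qn}, and set
\[
A=\sup_{[0,T]}\big(\nrm u_{C^{0,1}}+\nrm q_{C^{0,1}}+\nrm n_{C^{0,1-\sigma}}+\nrm n\big)\lesssim\sup_{[0,T]}\nrm V_{\cH^s}.
\]
We denote by $C_0$ constants that depend on the solution only through an upper bound for $\rho$. They are independent of $\varepsilon$ and $j$. The next lemma is the key estimate.

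\begin{lemma}\label{lem:key}
Let $j\ge4$. Suppose that $U,Q,N\in W^{1,\infty}(0,T;L^2)$ have spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ and satisfy
\begin{equation}\label{linsys}
\left\{
\begin{aligned}
&D_tQ+\tg q\,\nb\cdot JU=f,\qquad D_tN+\tfrac12n\,\nb\cdot JU=g,\\
&D_tU+J\big(\tg q\nb Q-\tfrac\kappa2n\nb\Lambda^{-2\sigma}N\big)=h .
\end{aligned}
\right.
\end{equation}
Put $\se=\nrm U+\nrm Q+2^{-j\sigma}\nrm N$ and $F=\nrm h+\nrm f+2^{-j\sigma}\nrm g$. Then
\[
\se(t)\le C_0e^{C_0(1+A)t}\se(0)+C_0\int_0^te^{C_0(1+A)(t-t')}F(t')\,dt'.
\]
\end{lemma}

\begin{proof}
Let $H=\nrm U^2+\nrm Q^2-\kappa\nrm{\Lambda^{-\sigma}N}^2$. We first show that
\begin{equation}\label{dH}
|H'|\lesssim A\se^2+\se F .
\end{equation}
The transport terms for $U$ and $Q$ are $O(A\se^2)$ by integration by parts. For $N$, choose an even $m\in C_c^\infty(\R^d\setminus\{0\})$ equal to $|\xi|^{-2\sigma}$ for $\frac12\le|\xi|\le2$, and let $m_j=2^{-2j\sigma}m(2^{-j}D)$. Then
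\[
\ip{m_jN}{v\cdot\nb N}=\frac12\sum_i\ip N{[\pa_im_j,v_i]N}-\ip{m_jN}{N\nb\cdot v}=O(A2^{-2j\sigma}\nrm N^2).
\]
Since $J$ is self-adjoint, the pressure terms in $\frac12H'$ add up to $\tg\int Q\,JU\cdot\nb q\,dx=O(A\se^2)$. The Riesz terms add up to
\[
\frac\kappa2\int n\,\nb\cdot\big(JU\,\Lambda^{-2\sigma}N\big)\,dx=-\frac\kappa2\int\nb S_{j+2}n\cdot JU\,\Lambda^{-2\sigma}N\,dx .
\]
This is $O(A\se^2)$, because $\nrm{\nb S_{j+2}n}_{L^\infty}\lesssim2^{j\sigma}A$. Thus \eqref{dH} holds. If $\kappa=-1$, then $H\simeq\se^2$ and the lemma follows.

Let $\kappa=1$. Define $L$, $Y$ and $Z$ by
\[
D_tL=-\nb\cdot JU,\quad L(0)=0,\qquad Y=Q-\tg qL,\qquad Z=N-\tfrac12nL .
\]
By \eqref{sym} and \eqref{linsys}, the derivatives of $U$ cancel in the equations for $Y$ and $Z$:
\[
D_tY=f+\tg(Q-Y)\nb\cdot v,\qquad D_tZ=g+\tfrac12(N-Z)\nb\cdot v .
\]
Therefore $G^2=\nrm Y^2+2^{-2j\sigma}\nrm Z^2+2^{-2j}\nrm L^2$ satisfies
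\begin{equation}\label{dG}
(G^2)'\lesssim(1+A)(G^2+\se^2)+GF,\qquad G(0)\le\se(0).
\end{equation}
By \eqref{struct} and Young's inequality, $\frac122^{-j\sigma}n\le\frac14\tg q+C_02^{-j}$. Since $N=Z+\frac12nL$ and $\tg qL=Q-Y$, we obtain the pointwise bound
\[
2^{-j\sigma}|N|\le2^{-j\sigma}|Z|+\tfrac14|Q-Y|+C_02^{-j}|L| .
\]
Hence, for a constant $C_1$ of the same type as $C_0$,
\[
\nrm{\Lambda^{-\sigma}N}\le2\cdot2^{-j\sigma}\nrm N\le\tfrac12\nrm Q+C_1G .
\]
It follows that $\widetilde H=H+(2C_1^2+1)G^2$ is at least $\nrm U^2+\frac12\nrm Q^2+G^2$, and that it is comparable to $\se^2+G^2$. By \eqref{dH} and \eqref{dG}, we have $\widetilde H'\le C_0(1+A)\widetilde H+C_0\widetilde H^{1/2}F$. Gr\"onwall's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
The proof has four steps.

\step{(i) a priori estimates}
Let $\se_j=\nrm{u_j}+\nrm{q_j}+2^{-j\sigma}\nrm{n_j}$. For $j\ge4$, put $T_j=2^{-j(1-2\sigma)}\nb\Lambda^{-2\sigma}\Delta_j$. Lemma \ref{lem:comm} applies both to $T_j$ and to $\Delta_j$. The triple $(u_j,q_j,n_j)$ solves \eqref{linsys} with
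\begin{align*}
f&=-[\Delta_j,v]\cdot\nb q-\tg[\Delta_j,q]\nb\cdot v,\\
g&=-[\Delta_j,v]\cdot\nb n-\tfrac12[\Delta_j,n]\nb\cdot v,\\
h&=-[\Delta_j,v]\cdot\nb u-\tg J[\Delta_j,q]\nb q+\tfrac\kappa42^{j(1-2\sigma)}J\big(T_j(n^2)-2nT_jn\big).
\end{align*}
We apply \eqref{c1} with $\theta=1$ to the commutators with $v$ and $q$, noting that $\nrm{S_{k+5}\nb n}_{L^\infty}\lesssim2^{k\sigma}A$. We apply \eqref{c1} and \eqref{c2} with $\theta=1-\sigma$ to the two remaining terms. The corresponding quantity $F=F_j$ then satisfies
\begin{equation}\label{Fj}
F_j\lesssim A\sum_{k\ge j-3}2^{(k-j)\sigma}\se_k .
\end{equation}
For $j\le3$, the equations directly give $\nrm{\pa_t\Delta_jV}\lesssim A(\nrm u+\nrm q+\nrm n)$. Here we write $v\cdot\nb n=\nb\cdot(nv)-n\nb\cdot v$, and we use
\begin{equation}\label{low}
\nrm{\Delta_j\nb\Lambda^{-2\sigma}w}\lesssim\sup_{|\xi|\le16}|\widehat w(\xi)|\qquad(j\le3).
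\end{equation}

Call a sequence $\omega$ admissible if $\omega_0=1$ and $\omega_j\le\omega_{j+1}\le2\omega_j$, and set $\nrm V_\omega^2=\sum_j\omega_j^22^{2js}\se_j^2$. Since $s>\sigma$, \eqref{Fj} implies $\nrm{(\omega_j2^{js}F_j)_{j\ge4}}_{\ell^2}\lesssim A\nrm V_\omega$. Lemma \ref{lem:key} and the inequalities of Minkowski and Gr\"onwall yield
\begin{equation}\label{apriori}
\nrm{V(t)}_\omega\le C_0e^{C_0(1+A)t}\nrm{V_0}_\omega .
\end{equation}
We obtain this first for bounded $\omega$, and then for all admissible $\omega$ by monotone convergence. The choice $\omega\equiv1$ is the estimate in $\cH^s$.

\step{(ii) uniqueness}
Let $V,V'\in L^\infty(0,T;\cH^s)$ be two solutions with $\varepsilon=0$. In this step the constants depend on $T$ and on their norms. With $D_t=\pa_t+u\cdot\nb$, the difference $\dot V=V-V'$ satisfies
\begin{align*}
D_t\dot q+\tg q\nb\cdot\dot u&=-\dot u\cdot\nb q'-\tg\dot q\,\nb\cdot u',\\
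D_t\dot n+\tfrac12n\nb\cdot\dot u&=-\dot u\cdot\nb n'-\tfrac12\dot n\,\nb\cdot u',\\
D_t\dot u+\tg q\nb\dot q-\tfrac\kappa4\nb\Lambda^{-2\sigma}\big((n+n')\dot n\big)&=-\dot u\cdot\nb u'-\tg\dot q\nb q'.
\end{align*}
Multiplication maps $H^{s-1}\times H^t$ to $H^t$ for $|t|\le s-1$, and $|s-1-\sigma|\le s-1$. So the right-hand sides are bounded in $\cH^{s-1}$ by $C\nrm{\dot V}_{\cH^{s-1}}$.

For $j\ge4$, the function $\Delta_j\dot V$ solves \eqref{linsys}. The sources consist of the blocks of these right-hand sides and of commutators, which we estimate by \eqref{c3} with $p=s-1$:
\begin{itemize}
\item for $[\Delta_j,u]\cdot\nb\dot u$, $[\Delta_j,u]\cdot\nb\dot q$, $[\Delta_j,q]\nb\cdot\dot u$ and $[\Delta_j,q]\nb\dot q$, take $(\theta,t)=(1,s-1)$;
\item for $[\Delta_j,u]\cdot\nb\dot n$, take $(\theta,t)=(1,s-1-\sigma)$;
\item for $[\Delta_j,n]\nb\cdot\dot u$, take $(\theta,t)=(1-\sigma,s-1-\sigma)$.
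\end{itemize}
The only other source is $\frac\kappa42^{j(1-2\sigma)}$ times
\[
T_j\big((n+n')\dot n\big)-2nT_j\dot n=[T_j,n+n']\dot n-\dot n\,T_j\dot n .
\]
For the commutator, take $(\theta,t)=(1-\sigma,s-2\sigma)$. For the last term, interpolation gives
\[
\big\Vert\big(2^{j(s-2\sigma)}\nrm{\dot n\,T_j\dot n}\big)_j\big\Vert_{\ell^2}\lesssim\nrm{\dot n}_{H^{s-1}}\nrm{\dot n}_{H^{s-2\sigma}}\lesssim\nrm{\dot n}_{H^{s-1-\sigma}}\nrm{\dot n}_{H^{s-\sigma}} .
\]
Altogether, $\nrm{(2^{j(s-1)}F_j)_{j\ge4}}_{\ell^2}\lesssim\nrm{\dot V}_{\cH^{s-1}}$.

For $j\le3$, note that every product in the system has the form $w_1w_2$ with $w_i\in H^{t_i}$ and $t_1+t_2\ge0$, where one factor is controlled by $\nrm{\dot V}_{\cH^{s-1}}$. The Fourier transform of such a product is locally bounded by $C\nrm{w_1}_{H^{t_1}}\nrm{w_2}_{H^{t_2}}$. With \eqref{low}, this gives $\nrm{\pa_t\Delta_j\dot V}\lesssim\nrm{\dot V}_{\cH^{s-1}}$. Lemma \ref{lem:key} and Gr\"onwall's inequality now show that
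\begin{equation}\label{diff}
\sup_{[0,T]}\nrm{V-V'}_{\cH^{s-1}}\lesssim\nrm{V_0-V_0'}_{\cH^{s-1}} .
\end{equation}

\step{(iii) existence}
For $\varepsilon>0$, the field $v$ is smooth and the force in \eqref{sym} is smoothed by $J$. Picard iteration then involves only linear transport equations with smooth velocity. It is bounded in $\cH^s$ and contracts in $\cH^{s-1}$, for a time depending on $\varepsilon$ and $\nrm{V_0}_{\cH^s}$. This gives a solution $V^\varepsilon$, continuous with values in $\cH^s$, which can be continued as long as that norm is bounded.

We have $\nrm{\rho^\varepsilon(t)}_{L^\infty}\le e^{CAt}\nrm{\rho_0}_{L^\infty}$. So $C_0$ in \eqref{apriori} depends only on $E$ as long as $At\le1$. By a continuity argument, $V^\varepsilon$ exists and is bounded in $\cH^s$ on an interval $[0,T]$, with $T$ and the bound depending only on $E$.

By the equations, $\pa_tV^\varepsilon$ is bounded in $\cH^{s-1}$. Along a sequence $\varepsilon\to0$, the functions $V^\varepsilon$ therefore converge locally uniformly and weakly-$*$ to some $V\in L^\infty(0,T;\cH^s)\cap W^{1,\infty}(0,T;\cH^{s-1})$, which satisfies \eqref{qn}. The local terms pass to the limit. So does the nonlocal term, since $\rho^\varepsilon\rightharpoonup\rho$ in $L^2$ and $\nb\Lambda^{-2\sigma}$ maps test functions into $L^2$. Thus $V$ solves \eqref{ER}.

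\step{(iv) continuity and continuation}
We use a frequency envelope argument (see \cite{IT}). For any compact subset of $\cH^s$, there is an admissible $\omega$ with $\omega_j\to\infty$ such that $\nrm\cdot_\omega$ is bounded on the subset. For data in this subset, \eqref{apriori} shows that $(1-S_j)V(t)\to0$ in $\cH^s$ as $j\to\infty$, uniformly in $t$ and in the data. Together with the continuity in $\cH^{s-1}$, this gives $V\in C([0,T];\cH^s)$. Applied to a convergent sequence of data, together with \eqref{diff}, it gives continuous dependence.

Taking $\omega_j=2^{j(s'-s)}$ with $s<s'\le s+1$, and repeating, we propagate higher regularity. Finally, $\nrm{n}$ is conserved, and \eqref{apriori} bounds $\nrm V_{\cH^s}$ as long as $A$ is finite. This is the continuation criterion.
\end{proof}

\begin{remark}\label{rem:compare}
Let $c_p>0$ and $\gamma\le2$. Suppose, as in \cite{CJ}, that $0<q\in H^s$ and $\nb\ln q\in L^\infty$. On a unit ball $B$ with center $x$, the ratio $q/q(x)$ stays in a fixed compact subset of $(0,\infty)$. With $p=\frac1{\gamma-1}\ge1$, the composition estimate for smooth functions gives $\nrm{q^p}_{H^s(B)}\lesssim q(x)^{p-1}\nrm q_{H^s(B)}$. Summing the squares over a covering by such balls, we get $\rho^{1/2}\in H^s$. So these densities are admissible in $X^s$.
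\end{remark}

\begin{remark}
If $c_p>0$ and $\rho_0$ is strictly positive on $\T^d$, then \eqref{struct} holds for every $\gamma$, with $M$ depending also on $\min\rho$. The same proof then gives a local solution. This explains the assumption on $\T^d$ in Theorem \ref{main2}.
\end{remark}

\section{Nonexistence beyond the threshold}\label{sec:ill}

In this section $c_K>0$. We first specify the class of solutions.

\begin{definition}\label{def:lip}
A pair $(\rho,u)$ is a \emph{Lipschitz solution} on $[0,T]$ if it solves \eqref{ER} in the sense of distributions, and
\[
u\in W^{1,\infty}((0,T)\times\Omega),\qquad0\le\rho\in L^\infty(0,T;L^1\cap L^\infty),\qquad c_p\rho^{\gamma-1}\in L^\infty(0,T;W^{1,\infty}).
\]
\end{definition}

The density of such a solution is determined by $\rho_0$ and the flow of $u$. Every solution in $L^\infty(0,T;X^s)$ with $s>\frac d2+1$ is a Lipschitz solution.

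\begin{theorem}\label{thm:ill}
Let $\rho_0\ge0$ be nontrivial, with $\rho_0^{1/2}\in H^\infty$. Assume that either
\begin{enumerate}
\item $c_p=0$, or
\item $c_p>0$, $\gamma>\gamma_*$, $\rho_0^{\tg}$ is Lipschitz, and $\inf\rho_0=0$.
\end{enumerate}
Then the set of $u_0\in H^\infty$ for which there is a Lipschitz solution with data $(\rho_0,u_0)$ on some interval $[0,T]$, $T>0$, is meager in the Fr\'echet space $H^\infty$.
\end{theorem}

\subsection{A constraint on the data near a constant state}

Let $\varpi=1$ if $c_p>0$ and $\varpi=0$ if $c_p=0$. After rescaling, we shall arrive at the following system in the variables $(\tau,y)$, $y\in\R^d$:
\begin{equation}\label{norm}
\left\{
\begin{aligned}
&\pa_\tau r+\nb\cdot(\varrho u)=0,\qquad\varrho=1+r,\\
&\pa_\tau u+u\cdot\nb u+\varpi\nb h(r)=\nb\Lambda^{-2\sigma}\varrho+g(\tau),\qquad h(r)=\frac{(1+r)^{\gamma-1}-1}{\gamma-1}.
\end{aligned}
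\right.
\end{equation}
The density $\varrho$ is integrable or periodic, and $g$ is independent of $y$. If $\varpi=1$, let $\xi_*$ be a maximizer of $|\xi|^{2-2\sigma}-|\xi|^2$. If $\varpi=0$, let $\xi_*$ be a unit vector. In both cases put
\[
\mu_*=\big(|\xi_*|^{2-2\sigma}-\varpi|\xi_*|^2\big)^{1/2}>0 .
\]
Given an integer $K\ge2$ and a large number $R$, define for $0\le k\le K$
\[
\nu_k=\tfrac14|\xi_*|(4K+4d)^{k-K},\qquad\sS_k=\psi(D/\nu_k),\qquad\sP_k=1-\sS_k .
\]
We write $B_R$ for the ball of radius $R$ centered at the origin, and we introduce the wave packet
\[
\phi(y)=R^{-d/2}\psi(2y/R)\cos(\xi_*\cdot y),
\]
which is supported in $\overline{B_R}$.

\begin{proposition}\label{prop:constraint}
Given $K\ge2$ and $\ell\ge1$, there are $C$ and $R_0$ such that the following holds for $R\ge R_0$. Let $(\varrho,u)$ solve \eqref{norm} on $[0,R^{1/4}]$, with $u$ Lipschitz in $(\tau,y)$ and $\varpi h(r)$ Lipschitz in $y$ uniformly in $\tau$. Assume that
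\begin{equation}\label{small}
u(\tau,0)=0,\qquad|\nb u|\le R^{-2},\qquad0\le\varrho\le R^\ell,\qquad|r|\le R^{-1}\ \text{ on }B_{5R}.
\end{equation}
Then, with $\eta=\max_k\big(\nrm{\sP_ku(0)}_{L^2(B_{4R})}+\nrm{\sP_kr(0)}_{L^2(B_{4R})}\big)$, we have
\begin{equation}\label{constraint}
\big|\ip{\sP_Ku(0)}{\nb\phi}+\mu_*\ip{\sP_Kr(0)}\phi\big|\le C\big(R^{-3/4}\eta+R^{d/2-K/4}\big).
\end{equation}
\end{proposition}

The bounds on $\pa_\tau u$ and $\nb h(r)$ serve only to justify the computations, and the constants do not depend on them. We use two standard facts about a symbol $m$ of order $\beta$, that is, a symbol with $|\pa^jm|\lesssim_j(1+|\xi|)^{\beta-|j|}$ for all multi-indices $j$.
\begin{itemize}
\item[(P1)] If $b$ is smooth and bounded, and all its derivatives of positive order are $O(R^{-1})$, then $[m(D),b]$ maps $H^t$ to $H^{t+1-\beta}$ with norm $O(R^{-1})$.
\item[(P2)] The kernel of $m(D)$ is smooth and rapidly decreasing away from the origin. So if $|f(y)|\le(R+|y|)^C$ and $f$ vanishes within distance $cR$ of a set $O\subset B_{5R}$, then $m(D)f$ and all its derivatives are $O(R^{-\infty})$ on $O$.
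\end{itemize}
Here $O(R^{-\infty})$ means $O(R^{-p})$ for every $p$. Property (P2) is the only way in which the solution outside $B_{5R}$ enters.

\begin{proof}[Proof of Proposition \ref{prop:constraint}]
Constants may depend on $K$ and $\ell$. Put $\tau_1=R^{1/4}$.

\step{(i) localization}
Fix a smooth function $0\le\vartheta\le1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For real $k\in[0,K]$, let
\[
\chi_k(y)=\vartheta\big(4K(|y|/R-3+k/K)\big).
\]
These functions equal $1$ on $B_{2R}$ and are supported in $B_{4R}$. Moreover, $\chi_{k-1/2}=1$ within distance $R/(4K)$ of the support of $\chi_k$. Let $a=0$ if $\varpi=1$ and $a=\sigma$ if $\varpi=0$. For integer $k$, set
\[
N_k(\tau)=\nrm{\chi_k\sP_ku}+\nrm{\chi_k\sP_kr}_{H^{-a}} .
\]
Define $\zeta(\xi)=(|\xi|^2+\psi(4\xi/\nu_0))^{1/2}$. This is a positive symbol of order one, with $\zeta\ge|\xi|$, and $\zeta=|\xi|$ for $|\xi|\ge\nu_0/2$. We also write $\zeta$ for $\zeta(D)$, and we put $\cK=\zeta^{-2\sigma}$. Then $\sP_k\nb\Lambda^{-2\sigma}\varrho=\nb\cK\sP_kr$.

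Now fix $1\le k\le K$. We abbreviate $\sS=\sS_k$, $\chi=\chi_k$, $\chi'=\chi_{k-1/2}$ and $\cN=N_{k-1}+R^{-K}$, and we write
\[
\bar u=\sS u,\quad\bar r=\sS r,\qquad w=u-\bar u,\quad z=r-\bar r,\qquad W=\chi w,\quad Z=\chi z,\qquad b=\chi'\bar u .
\]
We also decompose $u=u^\flat+u^\sharp$ with $u^\flat=\sS_{k-1}u$, and likewise $r=r^\flat+r^\sharp$.

By \eqref{small} and (P2), the functions $\bar u,\bar r,u^\flat,r^\flat$ and all their spatial derivatives are $O(R^{-1})$ on $B_{4R}$. The same bound holds there for $w$, $\nb w$, $z$ and $\pa_\tau\bar r=-\nb\cdot\sS(\varrho u)$. In particular, $N_k$ and $N_0$ are $O(R^{d/2})$. Since $\sP_k=\sP_k\sP_{k-1}$, property (P2) gives $\chi'z=\chi'\sP_k(\chi_{k-1}r^\sharp)+O(R^{-\infty})$, and similarly for $w$. Hence
\begin{equation}\label{nest}
N_k\lesssim\nrm{\chi'w}+\nrm{\chi'z}_{H^{-a}}\lesssim\cN .
\end{equation}
For a symbol $m$ of order $\beta$, we have $m(D)Z-\chi m(D)z=[m(D),\chi](\chi'z)-\chi m(D)((1-\chi')z)$. Therefore
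\begin{equation}\label{commZ}
\nrm{m(D)Z-\chi m(D)z}_{H^{1-a-\beta}}\lesssim R^{-1}\cN .
\end{equation}

\step{(ii) equations for the high frequencies}
Applying $\sP_k$ to \eqref{norm} removes $g$. On $B_{4R}$ we get
\begin{equation}\label{wz}
\begin{aligned}
&\pa_\tau z+\nb\cdot(\bar uz+\varrho w)=-f_1,\\
&\pa_\tau w+u\cdot\nb w+w\cdot\nb\bar u+\varpi\nb\big(h(r)-h(\bar r)\big)-\nb\cK z=-f_2,
\end{aligned}
\end{equation}
where
\[
f_1=\nb\cdot\big(\bar r\bar u-\sS(ru)\big),\qquad f_2=\bar u\cdot\nb\bar u-\sS(u\cdot\nb u)+\varpi\nb\big(h(\bar r)-\sS h(r)\big).
\]
We claim that
\begin{equation}\label{ferr}
\nrm{\chi f_1}+\nrm{\chi f_2}\lesssim R^{-1}\cN .
\end{equation}
By the choice of $\nu_k$, the operator $\sS$ fixes every product of at most $K+d$ factors taken from $u^\flat$, $\nb u^\flat$ and $r^\flat$. Consequently,
\begin{align*}
\bar r\bar u-\sS(ru)&=\bar r\,\sS u^\sharp+u^\flat\,\sS r^\sharp-\sS(ru^\sharp)-\sS(u^\flat r^\sharp),\\
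\bar u\cdot\nb\bar u-\sS(u\cdot\nb u)&=\sS u^\sharp\cdot\nb\bar u+u^\flat\cdot\nb\sS u^\sharp-\sS(u^\sharp\cdot\nb u)-\sS(u^\flat\cdot\nb u^\sharp).
\end{align*}
On the support of $\chi$, property (P2) allows us to insert $\chi'$ under each $\sS$, and then to replace $u^\sharp,r^\sharp$ by $\chi_{k-1}u^\sharp,\chi_{k-1}r^\sharp$. In each term the other factor is $O(R^{-1})$. When that factor multiplies $r^\sharp$ or $\nb u^\sharp$ under $\sS$, it is $\chi'u^\flat$, which acts on $H^{-a}$ and $H^{-1}$ with norm $O(R^{-1})$. Since $\sS$ is smoothing, each term and its gradient are $O(R^{-1}\cN)$ in $L^2(\operatorname{supp}\chi)$.

If $\varpi=1$, let $\tilde h(r)=h(r)-r$, and let $p$ be the Taylor polynomial of $\tilde h$ at $0$ of degree $K+d$. Then
\[
h(\bar r)-\sS h(r)=\big(\tilde h(\bar r)-p(r^\flat)\big)-\sS\big(\tilde h(r)-p(r^\flat)\big).
\]
Since $\tilde h'(0)=0$, on $B_{4R}$ we have
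\begin{align*}
|\tilde h(r)-p(r^\flat)|&\lesssim R^{-1}|r^\sharp|+R^{-K-d-1},\\
\big|\nb\big(\tilde h(\bar r)-p(r^\flat)\big)\big|&\lesssim R^{-1}\big(|\sS r^\sharp|+|\nb\sS r^\sharp|\big)+R^{-K-d-1}.
\end{align*}
As $a=0$ in this case, \eqref{ferr} follows.

Now multiply \eqref{wz} by $\chi$. We use \eqref{nest}, \eqref{ferr}, the bound $\nb\chi=O(R^{-1})$, and \eqref{commZ} with $m(D)=\nb\cK$. This gives, on all of $\R^d$,
\begin{align}
\pa_\tau Z+\nb\cdot(bZ+\varrho W)&=O_{H^{-a}}(R^{-1}\cN),\label{Zeq}\\
\pa_\tau W+u\cdot\nb W+\nb\Theta&=O_{L^2}(R^{-1}\cN),\qquad\Theta=\varpi\chi\big(h(r)-h(\bar r)\big)-\cK Z,\label{Weq}
\end{align}
where the subscript indicates the norm in which the error is measured.

\step{(iii) the relative energy}
Let $\Pi=\int_{\bar r}^r(h(t)-h(\bar r))\,dt$, and define
\[
E=\frac12\int\varrho|W|^2dy+\varpi\int\chi^2\Pi\,dy-\frac12\ip{\cK Z}Z .
\]
Since $\Pi=\frac12z^2(1+O(R^{-1}))$ on $B_{4R}$, we have
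\begin{equation}\label{Eform}
2E=\nrm W^2+\ip{(\varpi-\cK)Z}Z+O(R^{-1}N_k^2).
\end{equation}
Below, ``err'' stands for any quantity that is $O(R^{-1}\cN^2)$. We claim that
\begin{equation}\label{dE}
E'=\mathrm{err}.
\end{equation}
The function $W$ is Lipschitz, so \eqref{Weq} shows that $\Theta$ and $\cK Z$ belong to $L^\infty_\tau H^1$. Also $Z\in W^{1,\infty}_\tau H^{-1}$, and if $\varpi=1$ then $r$ is Lipschitz in $(\tau,y)$ on $B_{4R}$. This justifies the following computations.

By the continuity equation and \eqref{Weq},
\[
\frac d{d\tau}\frac12\int\varrho|W|^2dy=-\int\varrho W\cdot\nb\Theta\,dy+\mathrm{err}.
\]
If $\varpi=1$, then with $\bar D=\pa_\tau+\bar u\cdot\nb$ we have
\[
\bar D\Pi=\big(h(r)-h(\bar r)\big)\bar Dz+\big(h(r)-h(\bar r)-h'(\bar r)z\big)\bar D\bar r .
\]
The last term is $O(R^{-1}z^2)$, and $\chi\bar Dz=-\nb\cdot(\varrho W)+O_{L^2}(R^{-1}\cN)$ by \eqref{Zeq}. Hence
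\[
\frac d{d\tau}\int\chi^2\Pi\,dy=-\ip{\chi(h(r)-h(\bar r))}{\nb\cdot(\varrho W)}+\mathrm{err}.
\]
Finally, since $\pa_i\cK$ is skew-adjoint, (P1) gives
\[
\ip{\cK Z}{\nb\cdot(bZ)}=\frac12\sum_i\ip Z{[\pa_i\cK,b_i]Z}=O(R^{-1}\nrm Z_{H^{-\sigma}}^2).
\]
So \eqref{Zeq} yields
\[
-\frac12\frac d{d\tau}\ip{\cK Z}Z=\ip{\cK Z}{\nb\cdot(\varrho W)}+\mathrm{err}.
\]
The main terms in these identities cancel, which proves \eqref{dE}.

\step{(iv) iteration}
We show that, for a constant $0<\mu\le\mu_*$ independent of $R$ and $k$, the quantities $I_k=\int_0^{\tau_1}e^{-2\mu\tau}N_k^2\,d\tau$ satisfy
\begin{equation}\label{rec}
I_k\lesssim R^{1/4}\big(\eta^2+R^{-1}I_{k-1}+R^{-2K}\big),\qquad1\le k\le K .
\end{equation}

Suppose first that $\varpi=1$. Take $\mu=\mu_*$ and $\widetilde E=E+\mu^2\nrm{\zeta^{-1}Z}^2$. By the definition of $\mu_*$,
\[
1-\zeta^{-2\sigma}+2\mu^2\zeta^{-2}\ge\mu^2\zeta^{-2}.
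\]
The left-hand side is thus positive and continuous, and it tends to $1$ at infinity. By \eqref{Eform}, $\widetilde E\simeq N_k^2$ for large $R$. By \eqref{dE}, \eqref{Zeq} and $\zeta\ge|\xi|$,
\[
\widetilde E'=-2\mu^2\ip{\zeta^{-2}Z}{\nb\cdot W}+\mathrm{err}\le\mu\big(\nrm W^2+\mu^2\nrm{\zeta^{-1}Z}^2\big)+\mathrm{err}\le2\mu\widetilde E+\mathrm{err}.
\]
Hence $e^{-2\mu\tau}N_k(\tau)^2\lesssim\eta^2+R^{-1}I_{k-1}+R^{-2K}$ on $[0,\tau_1]$. Integrating in $\tau$ gives \eqref{rec}.

Suppose next that $\varpi=0$. The growth rate is now unbounded, and we use a virial identity instead. Let $\mathcal A=\nb\zeta^{-2}$ and $G=\ip{\mathcal AZ}W$. In \eqref{Weq} we may replace $u\cdot\nb W$ by $b\cdot\nb W$, because $w\cdot\nb W=O(R^{-1}|\chi'w|)$. In \eqref{Zeq} we write $\varrho W=W+rW$, where $\nrm{rW}\le R^{-1}\nrm W$. We obtain
\[
G'=\nrm{\zeta^{-1}\nb\cdot W}^2+\ip{|D|^2\zeta^{-2}\cK Z}Z-\sum_i\ip{\pa_i[\mathcal A,b_i]Z}W+\mathrm{err}.
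\]
The sum is an error term by (P1). The multiplier $(1-|D|^2\zeta^{-2})\cK$ has a compactly supported symbol and annihilates $z$. So, by \eqref{commZ}, the second term equals $\ip{\cK Z}Z+\mathrm{err}$. With \eqref{Eform}, we get
\[
G'+E\ge\tfrac12\nrm W^2+\tfrac12\ip{\cK Z}Z+\mathrm{err}\ge cN_k^2+\mathrm{err}.
\]
Moreover, $|G|+|E|\lesssim N_k^2$. Fix $\mu\in(0,\mu_*]$ so small that $2\mu|G|\le\frac c2N_k^2$. Then, by \eqref{dE},
\[
\frac d{d\tau}\Big[e^{-2\mu\tau}\Big(G-\frac E{2\mu}\Big)\Big]=e^{-2\mu\tau}\Big(G'+E-2\mu G-\frac{E'}{2\mu}\Big)\ge e^{-2\mu\tau}\Big(\frac c2N_k^2+\mathrm{err}\Big).
\]
Integrate over $[0,\tau_1]$. The boundary term at $0$ is $O(\eta^2)$, and the one at $\tau_1$ is $O(e^{-2\mu\tau_1}R^d)=O(R^{-\infty})$. This gives \eqref{rec} again.

Since $I_0\lesssim R^d$, induction on $k$ in \eqref{rec} yields
\begin{equation}\label{Ik}
I_k\lesssim R^{1/4}\eta^2+R^{d-k/2},\qquad0\le k\le K .
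\end{equation}

\step{(v) the unstable mode}
Take $k=K$. The function $\phi$ is bounded in every $H^t$, uniformly in $R$. Its Fourier transform is concentrated at scale $R^{-1}$ around $\pm\xi_*$, so
\[
(\varpi-\cK)\Delta\phi=\mu_*^2\phi+O_{H^1}(R^{-1}).
\]
Test \eqref{Zeq} against $\phi$ and \eqref{Weq} against $\nb\phi$. Integrating by parts, and using $\Theta=(\varpi-\cK)Z+O_{L^2}(R^{-1}\cN)$, we find
\[
\frac d{d\tau}\ip Z\phi=\ip W{\nb\phi}+O(R^{-1}\cN),\qquad\frac d{d\tau}\ip W{\nb\phi}=\mu_*^2\ip Z\phi+O(R^{-1}\cN).
\]
Thus $Y=\ip W{\nb\phi}+\mu_*\ip Z\phi$ satisfies $|Y'-\mu_*Y|\lesssim R^{-1}\cN$ and $|Y|\lesssim R^{d/2}$. We integrate backward from $\tau_1$. Using $\mu\le\mu_*$, the Cauchy--Schwarz inequality and \eqref{Ik}, we obtain
\[
|Y(0)|\lesssim e^{-\mu_*\tau_1}R^{d/2}+R^{-1}\int_0^{\tau_1}e^{-\mu\tau}\cN\,d\tau\lesssim R^{-K}+R^{-7/8}I_{K-1}^{1/2}\lesssim R^{-3/4}\eta+R^{d/2-K/4}.
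\]
Since $\chi_K=1$ on the support of $\phi$, this is \eqref{constraint}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ill}}

For an integer $M\ge1$, let $\mathcal U_M$ be the set of $u_0\in H^\infty$ for which there is a Lipschitz solution on $[0,1/M]$ with data $(\rho_0,u_0)$ and $|\nb u|\le M$. It suffices to show that each $\mathcal U_M$ is nowhere dense.

\step{(i) rescaling}
If $c_p>0$, then $\rho_0$ takes every sufficiently small value $\delta>0$. Choose $x_0$ with $\rho_0(x_0)=\delta$, define $\lambda$ and $\Gamma$ by \eqref{scales}, and let $\delta\to0$. If $c_p=0$, fix $x_0$ with $\delta=\rho_0(x_0)>0$, put $\Gamma^2=c_K\delta\lambda^{2-2\sigma}$, and let $\lambda\to\infty$. In both cases set $R=\Gamma^{1/3}$. Then $R\to\infty$; when $c_p>0$, this follows from \eqref{powers} and $\gamma>\gamma_*$. Moreover, for some fixed $\ell$ and all large $R$,
\begin{equation}\label{poly}
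R^3\le\lambda\le R^\ell,\qquad2\nrm{\rho_0}_{L^\infty}/\delta\le R^\ell .
\end{equation}

Let $u_0\in\mathcal U_M$, let $(\rho,u)$ be a corresponding solution, and let $X(t)$ be the particle trajectory with $X(0)=x_0$. Periodic functions are regarded as functions on $\R^d$. With $\tau=\Gamma t$ and $y=\lambda(x-X(t))$, put
\[
\varrho(\tau,y)=1+r(\tau,y)=\frac{\rho(t,x)}\delta,\qquad\tilde u(\tau,y)=\frac\lambda\Gamma\big(u(t,x)-X'(t)\big).
\]
Then $(\varrho,\tilde u)$ solves \eqref{norm} for $0\le\tau\le R^3/M$, with $g=-\lambda\Gamma^{-2}X''$. Also $\tilde u(\tau,0)=0$ and $|\nb\tilde u|\le MR^{-3}$.

We next check that $|r(0,y)|\lesssim R^{-2}$ on $B_{6R}$. If $c_p=0$, this follows from $R/\lambda\le R^{-2}$. If $c_p>0$, it follows from the Lipschitz bound on $\rho_0^{\tg}$, which gives
\[
|\varrho(0,y)^{\tg}-1|\lesssim\delta^{-\tg}R/\lambda\simeq R/\Gamma=R^{-2}.
\]
For $\tau\le R^{1/4}$, a trajectory of $\tilde u$ that lies in $B_{5R}$ at time $\tau$ starts in $B_{6R}$. Along every trajectory, $\varrho$ changes by a factor $\exp(O(MR^{-11/4}))$. Hence \eqref{small} holds when $R$ is large, depending only on $M$ and $\rho_0$.

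Thus, for each $K$ and all $R$ that are large depending on $K$, $M$ and $\rho_0$, the inequality \eqref{constraint} holds for the rescaled data of every $u_0\in\mathcal U_M$. For fixed $R$, both sides are continuous in $u_0\in H^\infty$. So \eqref{constraint} also holds on the closure of $\mathcal U_M$.

\step{(ii) violating the constraint}
Suppose that this closure contains a set $\{u_0\in H^\infty:\nrm{u_0-u_*}_{H^m}<\varepsilon_0\}$, with $u_*\in H^\infty$. Put $L=\ell m+1$, fix $K>4L+2d$, and let
\[
u_0(x)=u_*(x)+\frac\Gamma\lambda R^{-L}(\nb\phi)\big(\lambda(x-x_0)\big),
\]
with the second term periodized if $\Omega=\T^d$. By \eqref{poly}, $\nrm{u_0-u_*}_{H^m}\lesssim\lambda^mR^{-L}\le R^{-1}$. So $u_0$ belongs to the closure of $\mathcal U_M$ for large $R$.

The functions $\rho_0$ and $u_*$ are fixed and have bounded derivatives of all orders. Each derivative in $y$ gains a factor $\lambda^{-1}\le R^{-3}$, and $\nrm{\sP_kf}_{L^\infty}\lesssim_p\nrm{\nb^pf}_{L^\infty}$ for every $p$. Therefore, on $B_{4R}$,
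\[
\sP_kr(0)=O(R^{-\infty}),\qquad\sP_k\tilde u(0)=R^{-L}\sP_k\nb\phi+O(R^{-\infty}).
\]
On the torus, the other copies of the wave packet are negligible by (P2). It follows that $\eta\lesssim R^{-L}$.

The symbol of $\sS_K$ is supported in $|\xi|\le|\xi_*|/2$. Hence $\ip{\sP_K\nb\phi}{\nb\phi}=\nrm{\nb\phi}^2+O(R^{-\infty})\gtrsim1$, and \eqref{constraint} becomes
\[
R^{-L}\lesssim R^{-L-3/4}+R^{d/2-K/4}.
\]
By the choice of $K$, this fails for large $R$. Thus $\mathcal U_M$ is nowhere dense. This proves Theorem \ref{thm:ill}, and with it Theorem \ref{main2}. \qed

\section{Finite-time singularity formation}\label{sec:blow}

We call $(\rho,u)$ radial if $\rho(Ox)=\rho(x)$ and $u(Ox)=Ou(x)$ for every orthogonal matrix $O$.

\begin{theorem}\label{thm:blow}
Assume the hypotheses of Theorem \ref{thm:lwp}, with $s>\frac d2+2$ and $\rho_0\not\equiv0$. Then $T^*<\infty$ in each of the following cases.
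\begin{enumerate}
\item (repulsive case) There is a point $x_0$ such that $\rho_0(x_0)=0$, the matrix $\nb u_0(x_0)$ is symmetric, and $\nb\cdot u_0(x_0)\le0$.
\item (attractive case) $\Omega=\R^d$, and $(\rho_0,u_0)$ is radial and compactly supported.
\end{enumerate}
\end{theorem}

The first condition holds at any point outside the support of the data, so Theorem \ref{main3} follows. It also allows densities that vanish at only one point.

\begin{proof}
Suppose that $T^*=\infty$.

In the repulsive case, let $X(t)$ be the trajectory from $x_0$, and let $G(t)=\nb u(t,X(t))$. The function $q\ge0$ is $C^2$ in $x$ and vanishes at $X(t)$. Hence $\nb q=0$ and $\nb(q\nb q)=0$ there. Since $\nb^2\Lambda^{-2\sigma}\rho\in H^{s+\sigma-2}$ is continuous, we obtain
\[
G'+G^2=c_K\nb^2\Lambda^{-2\sigma}\rho(t,X(t)).
\]
The right-hand side is symmetric. So the antisymmetric part of $G$ solves a homogeneous linear equation, and it remains zero. We take the trace and use the singular integral formula for $\Lambda^{2-2\sigma}$ at a zero of $\rho$. With $\theta=\operatorname{tr}G$ and a constant $c>0$, this gives
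\[
\theta'+\frac{\theta^2}d\le|c_K|\,\Lambda^{2-2\sigma}\rho(t,X(t))=-c\int_{\R^d}\frac{\rho(t,y)}{|X(t)-y|^{d+2-2\sigma}}\,dy<0 .
\]
As $\theta(0)\le0$, the function $\theta$ becomes negative at once and tends to $-\infty$ in finite time. This is a contradiction.

In the attractive case, the solution is radial by uniqueness. Choose $a_0$ such that the data are supported in the open ball $B_{a_0}$. The flow is a homeomorphism that fixes the origin. It maps the sphere of radius $a_0$ to a sphere of radius $a(t)>0$, and $\rho(t)$ is supported in the open ball $B_{a(t)}$. Away from the origin, the kernel of $\nb\Lambda^{-2\sigma}$ is $-cx|x|^{-\alpha-2}$ with $c>0$. Thus, for a unit vector $e$,
\[
a''(t)=-c\,c_K\int_{\R^d}\frac{a(t)-e\cdot y}{|a(t)e-y|^{\alpha+2}}\,\rho(t,y)\,dy<0,\qquad a'(0)=0 .
\]
So $a$ vanishes in finite time, which is again a contradiction.
\end{proof}

\section{Conclusion}

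For $\gamma>1$, the Euler--Riesz system with vacuum or decaying density is locally well-posed exactly when the force is repulsive, or when it is attractive with $c_p>0$ and $\gamma\le1+\frac2{\alpha-d+2}$. In all other cases, generic smooth data have no Lipschitz solution. In the well-posed range, singularities form from smooth data containing vacuum. We have not shown that they form, for all these parameters, from everywhere positive densities. The sign that drives the proof of Theorem \ref{thm:blow} is lost in that setting, and the pressureless repulsive system in particular seems to require a different mechanism.

\end{document}
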